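\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sO}{\mathcal O}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Zp}{\mathbb Z_{(p)}}

\begin{document}

\title{Ranks of Ulrich Bundles on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{}\footnotetext{\noindent Mathematics Subject Classification 2020: 14J60, 14M15, 13C14.\\
Keywords: Ulrich bundles, Grassmannians, Riemann--Roch theorem, matrix semi-invariants.}}

\begin{abstract}
We prove that the Grassmannian $G(k,n)$ carries Ulrich bundles of every sufficiently large rank if and only if $k+1$ and $n+1$ are coprime. More precisely, the primes dividing the rank of every Ulrich bundle are exactly the common prime factors of $k+1$ and $n+1$. For even $k$ we also construct Ulrich bundles as kernels of matrices of Pieri maps. For Grassmannians of planes with $n\not\equiv2\pmod 9$, this determines which ranks occur, up to finitely many exceptions.
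\end{abstract}

\section*{Introduction}

Eisenbud and Schreyer asked in \cite{ES} which projective varieties support an Ulrich sheaf, and how small its rank can be. Once such sheaves are known to exist, the next problem is to describe the set of their ranks; see for instance \cite{FP} for Veronese varieties. This set is closed under addition, so that, apart from finitely many gaps, it consists of the multiples of a single number. We study this number for the Grassmannian $G(k,n)$ of $k$-planes in $\mathbb P^n$ in its Pl\"ucker embedding.

The irreducible homogeneous Ulrich bundles on $G(k,n)$ were classified by Costa and Mir\'o-Roig in \cite{CM}. Their ranks can have large common factors: on $G(2,5)$, for example, they all have rank $27$. In the opposite direction, Dhillon, Ramanathan and Visscher \cite{DRV} attach to any smooth projective variety a torsion class in $K$-theory whose order divides every Ulrich rank. They obtain explicit divisors for complete intersections and for varieties of small codimension. Their computation uses the range of codimensions in which all algebraic classes are multiples of powers of the hyperplane class. For a Grassmannian other than a projective space, this range ends in codimension one.

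We replace that hypothesis by a computation modulo $p$ of the degrees of Schubert varieties. Together with the classical fact that a prime $p$ first appears in the denominators of the Todd class in degree $p-1$, this gives exactly the primes that divide all Ulrich ranks. To lower the exponents of these primes one has to leave the list of \cite{CM}. We use two homogeneous bundles, each of which misses just one of the Ulrich vanishings, and cancel the two remaining cohomology groups against each other by means of a theorem of Derksen and Makam \cite{DM}.

Our answer to the problem is partial. We find the prime factors for every Grassmannian, but we find their exponents only in some cases, and we do not determine the smallest Ulrich rank.

Section 1 collects the facts we need on homogeneous bundles, Schubert classes and linear spaces of matrices.

Section 2 contains the obstruction (Theorem \ref{divides}). From it we deduce that $G(k,n)$ has Ulrich bundles of all large ranks precisely when $k+1$ and $n+1$ are coprime (Corollary \ref{primes}).

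Section 3 contains the construction (Theorem \ref{pieri}) and its application to Grassmannians of planes (Theorem \ref{planes}). In particular, on $G(2,5)$ every Ulrich rank is a multiple of $3$, and every large multiple of $3$ occurs.

\section{Preliminaries}

We work over $\mathbb C$. Let $V$ be a vector space of dimension $n+1$, fix $0\le k<n$, and put
$$a=k+1,\qquad b=n-k,\qquad d=ab.$$
We regard $G=G(k,n)$ as the variety of $a$-dimensional quotients of $V$. It has dimension $d$ and a universal exact sequence
\begin{equation}\label{universal}
0\to K\to V\otimes\sO_G\to Q\to0,
\end{equation}
where $Q$ has rank $a$. We write $\sO_G(1)=\det Q$ and $H=c_1(Q)$. Note that $\gcd(a,b)=\gcd(k+1,n+1)$.

\begin{definition}
A nonzero vector bundle $E$ on $G$ is \emph{Ulrich} if $H^i(E(-t))=0$ for all $i$ and all $t=1,\dots,d$. We denote by $u(G)$ the greatest common divisor of the ranks of the Ulrich bundles on $G$.
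\end{definition}

A direct sum of Ulrich bundles is Ulrich. Hence a sufficiently large integer is an Ulrich rank if and only if it is divisible by $u(G)$.

\begin{remark}\label{bott}
Given integers $w=(w_1<\dots<w_a)$, let $E_w$ be the Schur power $\Sigma^\lambda Q$ with
$$\lambda=(w_a-(a-1),\ \dots,\ w_2-1,\ w_1).$$
Twisting $E_w$ by $\sO_G(t)$ adds $t$ to every $w_i$, and Weyl's dimension formula gives
\begin{equation}\label{rank}
\rk E_w=\prod_{i<j}\frac{w_j-w_i}{j-i}.
\end{equation}
We will use the following two cases of Bott's theorem \cite{B}, applied to the sequence $(w_a+b,\dots,w_1+b,b-1,\dots,1,0)$.
\begin{enumerate}
\item[(i)] If $t$ lies in one of the intervals $[w_i+1,w_i+b]$, then all the cohomology of $E_w(-t)$ vanishes.
\item[(ii)] If $w_1\ge0$, then $E_w$ is globally generated and has no higher cohomology, and $H^0(E_w)=\Sigma^\lambda V$ is an irreducible $GL(V)$-module. By Weyl's formula,
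$$h^0(E_w)=\gamma\cdot\rk E_w\cdot\prod_{i=1}^a\prod_{j=1}^b(w_i+j),$$
where $\gamma>0$ depends only on $a$ and $b$.
\end{enumerate}
\end{remark}

\begin{example}\label{homogeneous}
For $w=(0,b,2b,\dots,(a-1)b)$ the intervals in (i) cover all the integers in $[1,d]$. Thus $E_w$ is Ulrich, of rank $b^{a(a-1)/2}$. The isomorphism $G(k,n)\cong G(n-k-1,n)$ preserves $\sO(1)$ and exchanges $a$ with $b$, so there is also an Ulrich bundle of rank $a^{b(b-1)/2}$. Both bundles appear in \cite{CM}.
\end{example}

Let $x_1,\dots,x_a$ be the Chern roots of $Q$. For a rational cohomology class $\alpha$ of codimension $e\le d$ we put
$$\langle\alpha\rangle=\frac{\int_G\alpha\cdot H^{d-e}}{\int_GH^d}.$$
The integral classes of codimension $e$ are generated by the Schur polynomials $s_\mu=s_\mu(x_1,\dots,x_a)$, where $\mu$ is a partition of $e$. If $\mu$ fits in the $a\times b$ rectangle, Pieri's rule shows that $\int_Gs_\mu H^{d-e}$ counts the standard tableaux on the complement of $\mu$. The hook length formula then gives (see \cite{St})
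\begin{equation}\label{degree}
\langle s_\mu\rangle=\frac1{d(d-1)\cdots(d-e+1)}\prod_{v\in\mu}\frac{(a+c(v))(b-c(v))}{h(v)}.
\end{equation}
Here $h(v)$ is the hook length of the box $v$, and $c(v)$ is its column index minus its row index. If $\mu$ does not fit in the rectangle, both sides are zero.

Write $P_l=x_1^l+\dots+x_a^l$. Suppose that $1\le l\le e-1$, and let $\chi_j$ be the coefficient of the hook $s_{(e-j,1^j)}$ in the expansion of $P_lP_{e-l}$ in Schur functions. This is the value of the character of the $j$-th exterior power of the standard representation of $\mathfrak S_e$ on a permutation of cycle type $(l,e-l)$. Therefore
\begin{equation}\label{hooks}
\sum_{j=0}^{e-1}(-1)^j\chi_j\,z^j=\frac{(1-z^l)(1-z^{e-l})}{1-z}.
\end{equation}

Finally, we need a result on linear spaces of matrices. By King's criterion \cite{K}, its hypothesis says that a basis of $\mathcal L$ is a semistable tuple for the left-right action of $SL_N\times SL_N$. The conclusion is due to Derksen and Makam \cite[Theorem 1.8]{DM}.

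\begin{theorem}\label{blowup}
Let $\mathcal L$ be a linear space of $N\times N$ matrices, with $N\ge2$. For a subspace $U\subset\mathbb C^N$, let $\mathcal L(U)$ be the sum of the images of $U$ under the elements of $\mathcal L$. Suppose that $\dim\mathcal L(U)\ge\dim U$ for every $U$. Then $\mathcal L\otimes\operatorname{End}(\mathbb C^s)$ contains an invertible matrix for every $s\ge N-1$.
\end{theorem}

\section{The primes dividing all Ulrich ranks on $G(k,n)$}

Let $\Zp$ be the ring of rational numbers with denominator prime to $p$. All congruences in this section are modulo $p\Zp$. For a virtual bundle $F$, we denote by $N_e(F)=e!\,\ch_e(F)$ the $e$-th power sum of its Chern roots, which is an integral class.

\begin{proposition}\label{modp}
Let $p$ be a prime dividing both $a$ and $b$. Then:
\begin{enumerate}
\item[(i)] $\langle\alpha\rangle\in\Zp$ for every integral class $\alpha$ of codimension at most $p-1$;
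\item[(ii)] if $\mu$ is a partition of $p-1$, then $\langle s_\mu\rangle\equiv(-1)^{j+1}/(j+1)$ when $\mu$ is the hook $(p-1-j,1^j)$, and $\langle s_\mu\rangle\equiv0$ when $\mu$ is not a hook;
\item[(iii)] the tangent bundle satisfies $\langle N_{p-1}(T_G)\rangle\equiv2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu$ be a partition of $e$, with $1\le e\le p-1$. In \eqref{degree}, the box in the first row and first column contributes $ab=d$ to the numerator, and this cancels the factor $d$ of the denominator. The remaining factors $d-1,\dots,d-e+1$ are prime to $p$, because $p$ divides $d$. So are the hook lengths, which are at most $e$. This proves (i).

If $\mu$ is not a hook, it has a second box with $c(v)=0$, and so $\langle s_\mu\rangle\equiv0$. If $\mu=(e-j,1^j)$, the product of the hook lengths is $e\cdot j!\,(e-1-j)!$, and we obtain
$$\langle s_\mu\rangle\equiv\frac{(-1)^{e-1}\big(j!\,(e-1-j)!\big)^2}{(-1)^{e-1}(e-1)!\cdot e\cdot j!\,(e-1-j)!}=\frac{j!\,(e-1-j)!}{e!}.$$
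For $e=p-1$ the last fraction is
$$\frac{j!}{(p-1)(p-2)\cdots(p-1-j)}\equiv\frac{(-1)^{j+1}}{j+1},$$
which proves (ii).

For (iii), put $e=p-1$. By \eqref{universal} we have $T_G=(a+b)Q-Q\otimes Q^\vee$ in $K$-theory, so
$$N_e(T_G)=(a+b)P_e-\sum_{i,j}(x_i-x_j)^e.$$
Modulo $p$ we have $(x-y)^{p-1}\equiv\sum_{l=0}^{p-1}x^ly^{p-1-l}$. Moreover, $p$ divides both $a+b$ and $P_0=a$. Using (i), we get
$$\langle N_e(T_G)\rangle\equiv-\sum_{l=1}^{e-1}\langle P_lP_{e-l}\rangle.$$
Write $\eta_l=1+\frac12+\dots+\frac1l$. By (ii) and \eqref{hooks},
$$-\langle P_lP_{e-l}\rangle\equiv\sum_{j=0}^{e-1}\frac{(-1)^j\chi_j}{j+1}=\int_0^1\frac{(1-z^l)(1-z^{e-l})}{1-z}\,dz=\eta_l+\eta_{e-l}-\eta_e.$$
Since $\eta_1+\dots+\eta_{e-1}=e\eta_e-e$, summing over $l$ gives
$$\langle N_e(T_G)\rangle\equiv(e+1)\eta_e-2e=p\,\eta_{p-1}-2(p-1)\equiv2.$$
(When $p=2$ the sum over $l$ is empty, and the same formula holds.)
\end{proof}

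\begin{theorem}\label{divides}
Every common prime factor of $k+1$ and $n+1$ divides the rank of every Ulrich bundle on $G(k,n)$.
\end{theorem}

\begin{proof}
Let $p$ be a prime dividing $a$ and $b$, and let $E$ be Ulrich of rank $r$. Consider the virtual bundle $W=T_G-(d+1)\sO_G(1)$, and put
$$\epsilon_e=\big\langle(\ch(E)\td(W))_e\big\rangle,\qquad 0\le e\le d.$$
By the Riemann--Roch theorem,
$$\chi(E(t))=\deg G\cdot\sum_{e=0}^d\epsilon_e\,q_e(t),$$
where $q_e(t)$ is the coefficient of $z^{d-e}$ in $\exp(tz)\big(z/(1-\exp(-z))\big)^{d+1}$. The polynomial $q_e$ has degree $d-e$, so these polynomials are linearly independent, and $q_0(t)=\binom{t+d}d$. On the other hand, $\chi(E(t))$ has degree $d$ and vanishes at $t=-1,\dots,-d$, so it is a multiple of $q_0$. Hence $\epsilon_e=0$ for $1\le e\le d$. In particular $\epsilon_{p-1}=0$, since $d\ge p^2$.

Now write
$$\td(W)=\exp\Big(\sum_{e\ge1}\beta_eN_e(W)\Big),\qquad\text{where}\qquad\sum_{e\ge1}\beta_ez^e=\log\frac z{1-\exp(-z)}.$$
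Here $\beta_1=1/2$ and $\beta_e=-B_e/(e\cdot e!)$ for $e\ge2$, the $B_e$ being the Bernoulli numbers. By the von Staudt--Clausen theorem, $\beta_e\in\Zp$ for $e<p-1$, while $p\beta_{p-1}$ is a unit of $\Zp$.

Up to codimension $p-1$, the factorials occurring in the exponential and in $\ch(E)$ are prime to $p$. Thus $(\ch(E)\td(W))_{p-1}$ is the sum of $r\beta_{p-1}N_{p-1}(W)$ and a $\Zp$-linear combination of integral classes. From $\epsilon_{p-1}=0$ and Proposition \ref{modp}(i) we deduce that
$$r\,\beta_{p-1}\,\langle N_{p-1}(W)\rangle\in\Zp.$$
By Proposition \ref{modp}(iii),
$$\langle N_{p-1}(W)\rangle=\langle N_{p-1}(T_G)\rangle-(d+1)\equiv2-1=1.$$
Therefore $r\beta_{p-1}\in\Zp$, which means that $p$ divides $r$.
\end{proof}

\begin{corollary}\label{primes}
The integers $u(G(k,n))$ and $\gcd(k+1,n+1)$ have the same prime factors. In particular, $G(k,n)$ carries Ulrich bundles of every sufficiently large rank if and only if $k+1$ and $n+1$ are coprime.
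\end{corollary}

\begin{proof}
By Example \ref{homogeneous}, a prime dividing $u(G)$ divides both $a$ and $b$. The converse is Theorem \ref{divides}.
\end{proof}

\begin{example}
For the Grassmannian of lines we have $a=2$ and $b=n-1$, and Example \ref{homogeneous} gives the ranks $b$ and $2^{b(b-1)/2}$. Hence $u(G(1,n))=1$ if $n$ is even, and $u(G(1,n))=2$ if $n\equiv3\pmod4$. For $n=3$ this agrees with the fact that the Ulrich bundles on the four-dimensional quadric are direct sums of spinor bundles of rank two.
\end{example}

\section{Ulrich bundles from Pieri maps}

For Grassmannians of planes with $3\mid b$, Theorem \ref{divides} only forces divisibility by $3$, while both ranks in Example \ref{homogeneous} are divisible by $27$. We therefore need further Ulrich bundles, which we construct for every positive even $k$.

Assume that $a=2m+1$ with $m\ge1$, and that $b\ge2$. Define $X=E_w$ and $Y=E_{w'}$ by
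$$w_i=\begin{cases}(i-1)b+1&\text{if } i\le m,\\ (i-1)b&\text{if } i\ge m+1,\end{cases}
\qquad
w'_i=\begin{cases}(i-1)b+1&\text{if } i\le m+1,\\ (i-1)b&\text{if } i\ge m+2.\end{cases}$$
Both sequences are strictly increasing, and $w'$ is obtained from $w$ by adding $1$ to the middle entry. By Pieri's rule, $Y$ is a direct summand of $Q\otimes X$. Composing with the surjection in \eqref{universal}, we get a $GL(V)$-equivariant surjection
\begin{equation}\label{pierimap}
V\otimes X\to Y.
\end{equation}
Put $A=H^0(X(-1))$ and $B=H^0(Y(-1))$. Then \eqref{pierimap} induces a map $V\otimes A\to B$. For a subspace $A'\subset A$, we write $VA'\subset B$ for the image of $V\otimes A'$.

\begin{proposition}\label{almost}
With the above notation:
\begin{enumerate}
\item[(i)] $X$ and $Y$ have the same rank, namely
$$\rho=b^{a(a-1)/2}\prod_{1\le i\le m<j\le a}\Big(1-\frac1{(j-i)b}\Big);$$
\item[(ii)] $X(-t)$ and $Y(-t)$ have no cohomology for $t=2,\dots,d$;
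\item[(iii)] $X(-1)$ and $Y(-1)$ are globally generated and have no higher cohomology, and $(m+1)\dim A=m\dim B$;
\item[(iv)] $m\dim VA'\ge(m+1)\dim A'$ for every subspace $A'\subset A$.
\end{enumerate}
\end{proposition}

\begin{proof}
The reflection $z\mapsto2mb+1-z$ takes the entries of $w$ to those of $w'$. So (i) follows from \eqref{rank}.

The intervals $[w_i+1,w_i+b]$ cover the integers $2,\dots,d$, each of them once except $mb+1$, which is covered twice. The same holds for $w'$, the repeated integer being $(m+1)b+1$. Remark \ref{bott}(i) now gives (ii).

Since $w_1=w'_1=1$, Remark \ref{bott}(ii) applies to $X(-1)$ and $Y(-1)$. It gives
$$\dim A=\gamma\,\rho\,(d-1)!\cdot mb,\qquad\dim B=\gamma\,\rho\,(d-1)!\cdot(m+1)b,$$
and (iii) follows.

For (iv) we use the standard argument that a maximal destabilizing subobject is invariant under the group. The map $V\otimes A\to B$ is nonzero, because $X(-1)$ is globally generated and \eqref{pierimap} is surjective. As $B$ is irreducible, $VA=B$. Hence the function
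$$f(A')=(m+1)\dim A'-m\dim VA'$$
vanishes at $A'=0$ and at $A'=A$. From $V(A_1+A_2)=VA_1+VA_2$ and $V(A_1\cap A_2)\subset VA_1\cap VA_2$ we get
$$f(A_1+A_2)+f(A_1\cap A_2)\ge f(A_1)+f(A_2).$$
So the subspaces on which $f$ attains its maximum are closed under sums, and there is a largest one. It is $GL(V)$-invariant, since $f$ is. As $A$ is irreducible, this subspace is $0$ or $A$. Thus the maximum of $f$ is zero.
\end{proof}

\begin{theorem}\label{pieri}
Let $k=2m\ge2$ and $n\ge k+2$. For every integer $s\ge(m+1)\dim A-1$ there is an exact sequence
$$0\to E\to X^{\oplus s(m+1)}\to Y^{\oplus sm}\to0$$
in which $E$ is an Ulrich bundle of rank $s\rho$ on $G(k,n)$.
\end{theorem}

\begin{proof}
The $m\times(m+1)$ matrices with entries in $V$ define a linear space $\mathcal L$ of maps $A^{\oplus(m+1)}\to B^{\oplus m}$. By Proposition \ref{almost}(iii), the source and the target have the same dimension $N=(m+1)\dim A$.

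Let $U\subset A^{\oplus(m+1)}$ be a subspace, and let $A'\subset A$ be the sum of its $m+1$ projections. Then $U\subset(A')^{\oplus(m+1)}$. Using matrices with a single nonzero entry, we see that $\mathcal L(U)=(VA')^{\oplus m}$. By Proposition \ref{almost}(iv),
$$\dim\mathcal L(U)=m\dim VA'\ge(m+1)\dim A'\ge\dim U.$$
Theorem \ref{blowup} therefore provides, for every $s\ge N-1$, a matrix of size $sm\times s(m+1)$ with entries in $V$ that induces an isomorphism $A^{\oplus s(m+1)}\to B^{\oplus sm}$.

Through \eqref{pierimap}, this matrix defines a morphism $\varphi:X^{\oplus s(m+1)}\to Y^{\oplus sm}$ such that $H^0(\varphi(-1))$ is bijective. Since $Y(-1)$ is globally generated, $\varphi$ is surjective. Its kernel $E$ is thus a vector bundle, of rank $s\rho$ by Proposition \ref{almost}(i).

The long exact cohomology sequence and Proposition \ref{almost}(ii) show that $E(-t)$ has no cohomology for $t=2,\dots,d$. The same holds for $t=1$, by Proposition \ref{almost}(iii) and the bijectivity of $H^0(\varphi(-1))$. Hence $E$ is Ulrich.
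\end{proof}

\begin{theorem}\label{planes}
Let $G=G(2,n)$, with $n\ge3$.
\begin{enumerate}
\item[(i)] If $n\not\equiv2\pmod3$, every sufficiently large integer is the rank of an Ulrich bundle on $G$.
\item[(ii)] If $n\equiv5$ or $8\pmod9$, every Ulrich rank on $G$ is a multiple of $3$, and every sufficiently large multiple of $3$ occurs.
\item[(iii)] If $n\equiv2\pmod9$, then $u(G)$ is a power of $3$, greater than $1$, that divides $n-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $a=3$ and $b=n-2$. Part (i) is a case of Corollary \ref{primes}. Suppose now that $3$ divides $b$. By the same corollary, $u(G)$ is a power of $3$ greater than $1$. Applying Theorem \ref{pieri} with two consecutive values of $s$, we find that $u(G)$ divides
$$\rho=\frac{(b-1)\,b\,(2b-1)}2.$$
Since $b-1$ and $2b-1$ are prime to $3$, it follows that $u(G)$ divides $b$. This proves (iii). It also proves (ii), because in that case $9$ does not divide $b$.
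\end{proof}

\begin{example}
On $G(2,5)$ we have $X(-1)=\Sigma^{(3,1)}Q$ and $Y(-1)=\Sigma^{(3,2)}Q$, both of rank $15$, with $\dim A=210$ and $\dim B=420$. For every $s\ge419$ we obtain an Ulrich bundle of rank $15s$, given by
$$0\to E\to(\Sigma^{(3,1)}Q)(1)^{\oplus2s}\to(\Sigma^{(3,2)}Q)(1)^{\oplus s}\to0.$$
If $9\nmid s$, this bundle is not an iterated extension of irreducible homogeneous Ulrich bundles, since those have rank $27$.

Let $r\ge6405=15\cdot427$ be a multiple of $3$. There is an $s$ with $419\le s\le427$ and $15s\equiv r\pmod{27}$. Adding copies of a rank $27$ bundle to the corresponding $E$, we get an Ulrich bundle of rank $r$.
\end{example}

\begin{remark}
Theorem \ref{pieri} also bounds $u(G)$ for larger $k$. If $k+1=2m+1$ is a prime $p$, and $p^v$ with $v\ge1$ is the exact power of $p$ dividing $b$, then the exact power of $p$ dividing $\rho$ is $p^{m^2v}$. So $u(G)$ is a multiple of $p$ and a divisor of $p^{m^2v}$, whereas the rank $b^{a(a-1)/2}$ only gives the exponent $m(2m+1)v$.

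We do not know the exact value of $u(G)$ in general. In particular, our results leave it open for $G(1,n)$ with $n\equiv1\pmod4$ and for $G(2,n)$ with $n\equiv2\pmod9$.
\end{remark}

\end{document}
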